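\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\mm}{\mathcal{W}}
\newcommand{\mmm}{\widetilde{\mathcal W}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\wf}{\widetilde{f}}
\newcommand{\wh}{\widetilde{h}}
\newcommand{\WF}{\widetilde{F}}
\newcommand{\WU}{\widetilde{U}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Large deviations by sorting the vertices]{A short proof of the large deviation principle for the Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much graph limit theory is needed to prove the Chatterjee--Varadhan large deviation principle for $G(n,p)$? We show that the definitions are enough. The vertices of any graph can be sorted so that its graphon falls in one fixed set that is compact in the cut norm. Sorting costs a factor $n!$, and on a compact set the upper bound follows from finitely many Chernoff bounds. The proof does not invoke Szemer\'edi's lemma, the Lov\'asz--Szegedy compactness theorem or any theorem of abstract large deviation theory. The compactness theorem comes out as a corollary.
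\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Erd\H{o}s--R\'enyi graph}
Fix $p\in(0,1)$, and let $G(n,p)$ be the graph on $\{1,\ldots,n\}$ in which pairs of vertices are joined independently, each with probability $p$. Chatterjee and Varadhan \cite{cv} proved that $G(n,p)$, viewed as a point in the space of graph limits, satisfies a large deviation principle at speed $n^2$. Their theorem underlies much of what is known about upper tails of subgraph counts \cite{lz15} and about exponential random graphs \cite{cd13} in the dense regime (see \cite{survey, notes} for surveys).

This paper gives a short, self-contained proof of the full theorem. The difficult half is the upper bound. A classical way to prove such a bound is to show that the random object lies in a compact set, apart from an event of negligible probability, and then to cover the relevant part of that set by finitely many half-spaces. For graphs there is an apparent obstacle. The space of labeled graphons has half-spaces but is not compact, while its quotient by relabelings is compact but has no linear structure.

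We get around this by showing that a single compact set of \emph{labeled} graphons contains a copy of every finite graph (Lemma \ref{sort}). Since a graph has at most $n!=e^{o(n^2)}$ labelings, the classical argument can then be used unchanged.

\subsection{Graphs and graphons}
A \emph{graphon} is a symmetric measurable function from $[0,1]^2$ to $[0,1]$. Graphons were introduced as limits of dense graphs in \cite{ls06, bclsv}; see also \cite{lovasz}. Let $\mm$ be the set of graphons, with functions that agree almost everywhere identified. We write $\ip{\cdot,\cdot}$ for the inner product of $L^2([0,1]^2)$.

Given $n$, identify the vertex $i$ with the interval $J_i=(\frac{i-1}{n},\frac in]$, and a set of vertices with the union of the corresponding intervals. The squares $J_i\times J_j$ will be called \emph{cells}. A simple graph $G$ on $\{1,\ldots,n\}$ with adjacency matrix $(\xi_{ij})$ is represented by the graphon $f^G$ that equals $\xi_{ij}$ on $J_i\times J_j$.

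For an integrable function $g$ on $[0,1]^2$, let $g_{ij}$ be its average over $J_i\times J_j$, and let $g^{(n)}$ be the function that equals $g_{ij}$ on that cell. Then
\begin{equation}\label{approx}
\lim_{n\to\infty}\|g^{(n)}-g\|_1=0,
\end{equation}
because this holds for continuous $g$ and averaging is a contraction in $L^1$.

\subsection{The cut metric}
The cut norm of Frieze and Kannan \cite{fk} and the associated distance are
\begin{equation}\label{cut}
\|g\|_\Box:=\sup_{S,T}|\ip{\one_{S\times T},g}|,\qquad d_\Box(f,g):=\|f-g\|_\Box,
\end{equation}
where $S$ and $T$ range over measurable subsets of $[0,1]$. Clearly $\|g\|_\Box\le\|g\|_1$. Unless stated otherwise, topological terms in $\mm$ refer to $d_\Box$.

For an invertible measure preserving map $\sigma$ of $[0,1]$, put $g_\sigma(x,y):=g(\sigma x,\sigma y)$. This operation preserves the cut norm, so
\[
\delta_\Box(f,g):=\inf_\sigma d_\Box(f,g_\sigma)
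\]
is a pseudometric on $\mm$. Identifying points at distance zero gives a metric space $(\mmm,\delta_\Box)$. The quotient map $\tau:f\mapsto\wf$ is continuous, since $\delta_\Box\le d_\Box$. If $\pi G$ is obtained from $G$ by a permutation $\pi$ of the vertex labels, then $f^{\pi G}=(f^G)_\sigma$ for a map $\sigma$ that permutes the intervals $J_i$. Thus $\tau f^{\pi G}=\tau f^G$.

The following standard facts are all that we need to know about the cut norm.
\begin{lmm}\label{basic}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $g$ is constant on each cell, then the supremum in \eqref{cut} is attained at sets of vertices $S$ and $T$.
\item For each bounded measurable $a$, the map $f\mapsto\ip{a,f}$ is continuous on~$\mm$.
\item The space $(\mm,d_\Box)$ is complete.
\end{enumerate}
\end{lmm}
\begin{proof}
(i) The quantity $\ip{\one_{S\times T},g}$ depends only on the measures $|S\cap J_i|$ and $|T\cap J_j|$, and is affine in each of them. So its absolute value has a maximum at which each of these measures is $0$ or $1/n$.

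(ii) The map $f\mapsto\ip{a^{(n)},f}$ is continuous, since $a^{(n)}$ is a linear combination of indicators of cells. By \eqref{approx}, these maps converge to $f\mapsto\ip{a,f}$ uniformly on $\mm$.

(iii) Let $(f_k)$ be a Cauchy sequence. As $\mm$ is a closed bounded convex subset of $L^2$, some subsequence converges weakly in $L^2$ to an $f\in\mm$. Hence $|\ip{\one_{S\times T},f_k-f}|\le\sup_{m\ge k}d_\Box(f_k,f_m)$ for all $S$ and $T$. The right side does not depend on $S$ or $T$ and tends to zero as $k\to\infty$.
\end{proof}

\subsection{Regularity lemmas and earlier proofs}
The upper bound in \cite{cv} rests on three results. The theorem of Lov\'asz and Szegedy \cite{ls07} that $\mmm$ is compact reduces the problem to small balls in $\mmm$. Szemer\'edi's lemma \cite{sz} reduces it further to finitely many small balls in $\mm$. These are handled by a large deviation principle for the weak topology, which is derived from an abstract G\"artner--Ellis theorem. Lower semicontinuity then removes the errors made along the way. The same method is presented in \cite{notes}, and extensions to block models have been built on it (see \cite{gp}).

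It is known that the weak regularity lemma of \cite{fk} can replace Szemer\'edi's lemma here, as pointed out for instance in \cite{cdp}. Lubetzky and Zhao \cite[Section~5]{lz17} use it to bound tails of subgraph counts directly. Hatami, Janson and Szegedy \cite{hjs} prove an enumerative form of the upper bound at $p=1/2$, and quantitative covering arguments that reach sparse graphs are developed in \cite{cookdembo, cdp}. A covering at a fixed accuracy $\ep$ bounds the probability of a set in terms of the infimum of the rate function over its $\ep$-neighborhood. To let $\ep\to0$ for an arbitrary closed set, one still appeals to the compactness theorem. So this route uses regularity twice: once for the covering, and once more, together with a limiting construction, for compactness.

In the proof below, Lemma \ref{sort} does both jobs at once. The closed set is never enlarged, so there is no error to remove afterwards. There is also no count of partitions or of edge densities.

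The ingredients have earlier sources. The $L^2$ increment in Lemma \ref{sort} is the argument of Frieze and Kannan \cite{fk}. Laying out nested partitions as intervals is a step in the compactness proof of Lov\'asz and Szegedy \cite{ls07}. Regts and Schrijver \cite{rs} obtain the compactness of $\mmm$ from completeness and total boundedness, and Lemma \ref{basic}(iii) is proved as in their paper. A known relative of Lemma \ref{sort} says that a convergent graph sequence can be labeled so as to converge in cut norm \cite[Chapter 11]{lovasz}; well-chosen labelings are also central to \cite{dh}. The covering by half-spaces is the usual proof of Cram\'er's upper bound for compact sets \cite[Section 4.5]{dz}. Finally, the union bound over permutations, the dual formula for the rate function and the tilting argument for the lower bound are all in \cite{cv}. What appears to be new is the use of one compact set of labeled representatives, and the resulting proof of the upper bound.

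Apart from textbook analysis, the only result used without proof is Hoeffding's inequality \cite{hoeffding}: if $X$ is a sum of $N$ independent random variables, each with values in an interval of length $2$, then for all $x>0$,
\begin{equation}\label{hoeff}
\pp(|X-\ee X|\ge x)\le 2e^{-x^2/(2N)}.
\end{equation}

\section{The main result}
\subsection{The rate function}
For $u\in[0,1]$ and $f\in\mm$, define
\[
I_p(u):=\frac u2\log\frac up+\frac{1-u}{2}\log\frac{1-u}{1-p},
\qquad
I_p(f):=\iint I_p(f(x,y))\,dx\,dy,
\]
with $0\log0=0$. On $[0,1]$ the function $I_p$ is bounded, convex and nonnegative. Let $\Lambda(s):=\log(1-p+pe^s)$. This function is convex and satisfies $|\Lambda(s)|\le|s|$. Call $a:[0,1]^2\to\mathbb{R}$ a \emph{test function} if it is bounded, symmetric and measurable, and for such $a$ put
\[
L_a(f):=\frac12\iint\bigl[a(x,y)f(x,y)-\Lambda(a(x,y))\bigr]\,dx\,dy.
\]
By Lemma \ref{basic}(ii), each $L_a$ is continuous on $\mm$.

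\begin{lmm}\label{dual}
For each $f\in\mm$ we have $I_p(f)=\sup_aL_a(f)$, where the supremum is over all test functions. Moreover, $I_p(\wf):=I_p(f)$ is a well defined, lower semicontinuous function on $\mmm$.
\end{lmm}
\begin{proof}
For $u\in[0,1]$, let $s(u):=\log\frac{u(1-p)}{(1-u)p}\in[-\infty,\infty]$. Differentiation shows that as $s$ moves from $0$ to $s(u)$, the concave function $su-\Lambda(s)$ increases from $0$ to its supremum, which is $2I_p(u)$. Hence $L_a(f)\le I_p(f)$ for every $a$. If $a_M$ is the function $s(f(x,y))$ truncated to $[-M,M]$, then $L_{a_M}(f)\to I_p(f)$ as $M\to\infty$, by monotone convergence. This proves the formula, and shows that $I_p$ is lower semicontinuous on $\mm$.

If $\delta_\Box(f,f_k)\to0$, choose $\sigma_k$ such that $(f_k)_{\sigma_k}\to f$ in $\mm$. Then
\[
I_p(f)\le\liminf_{k\to\infty}I_p((f_k)_{\sigma_k})=\liminf_{k\to\infty}I_p(f_k).
\]
Applied to constant sequences, this shows that $I_p(f)=I_p(g)$ whenever $\delta_\Box(f,g)=0$. Applied to general sequences, it gives lower semicontinuity on~$\mmm$.
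\end{proof}

\subsection{The large deviation principle}
Let $\pp_{n,p}$ and $\widetilde\pp_{n,p}$ be the laws of $f^{G(n,p)}$ and $\tau f^{G(n,p)}$. Both have finite support, so no questions of measurability arise.

\begin{thm}[Chatterjee and Varadhan \cite{cv}]\label{main}
Let $p\in(0,1)$. Every closed set $\WF\subseteq\mmm$ satisfies
\begin{equation}\label{closed}
\limsup_{n\to\infty}\frac1{n^2}\log\widetilde\pp_{n,p}(\WF)\le-\inf_{\wh\in\WF}I_p(\wh),
\end{equation}
and every open set $\WU\subseteq\mmm$ satisfies
\begin{equation}\label{open}
\liminf_{n\to\infty}\frac1{n^2}\log\widetilde\pp_{n,p}(\WU)\ge-\inf_{\wh\in\WU}I_p(\wh).
\end{equation}
\end{thm}

\subsection{Proof of the upper bound in Theorem \ref{main}}
The key lemma is deterministic. The set that it provides depends on neither $n$ nor $p$.

\begin{lmm}\label{sort}
There is a compact set $\kk\subseteq\mm$ such that every finite simple graph $G$ has a relabeling $\pi G$ with $f^{\pi G}\in\kk$.
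\end{lmm}
\begin{proof}
Let $\vv_k$ be the set of graphons $g$ for which $[0,1]$ can be divided into $4^k$ intervals, possibly empty, so that $g$ is constant on the product of any two of them. Such a $g$ depends continuously, in $L^1$, on the endpoints of the intervals and on its values. These parameters range over a compact set, so $\vv_k$ is compact. Define
\[
\kk:=\bigl\{f\in\mm:\ d_\Box(f,\vv_k)\le k^{-1/2}\text{ for all }k\ge1\bigr\}.
\]
This set is closed. It is totally bounded, since for every $k$ it lies within distance $k^{-1/2}$ of a compact set. By Lemma \ref{basic}(iii), it is compact.

Now take a graph $G$ and write $f=f^G$. We choose sets of vertices $S_0,T_0,S_1,T_1,\ldots$ recursively. The first $2j$ of these sets divide the vertices into at most $4^j$ classes, according to membership. Let $f_j$ be the graphon obtained by averaging $f$ over each product of two such classes; in particular, $f_0$ is constant. Using Lemma \ref{basic}(i), choose $S_j$ and $T_j$ to attain the cut norm of $f-f_j$.

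The functions $f_j$ are the orthogonal projections of $f$ on an increasing sequence of subspaces of $L^2$, and $\one_{S_j\times T_j}$ lies in the subspace with index $j+1$. Therefore
\[
\|f-f_j\|_\Box^2=\ip{\one_{S_j\times T_j},f_{j+1}-f_j}^2
\le\|f_{j+1}-f_j\|_2^2=\|f_{j+1}\|_2^2-\|f_j\|_2^2.
\]
Summing over $j$ gives $\sum_{j\ge0}\|f-f_j\|_\Box^2\le1$, and so
\begin{equation}\label{close}
\min_{0\le j<k}\|f-f_j\|_\Box\le k^{-1/2}\quad\text{for every }k\ge1.
\end{equation}

Attach to each vertex the binary sequence that records its membership in $S_0,T_0,S_1,T_1,\ldots$. Relabel the vertices in the lexicographic order of these sequences, breaking ties arbitrarily, and write $f^{\pi G}=f_\sigma$ for the resulting graphon. A class at stage $j$ consists of the vertices whose sequences start with $2j$ given digits, so it has become an interval. Thus $(f_j)_\sigma\in\vv_k$ whenever $j<k$. Since $\sigma$ preserves the cut norm, \eqref{close} shows that $f_\sigma\in\kk$.
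\end{proof}

The second lemma is Chernoff's bound for a half-space.

\begin{lmm}\label{half}
For every test function $a$, every real $t$ and every $n$,
\[
\pp_{n,p}(L_a>t)\le\exp\bigl(-tn^2+n\|a\|_\infty\bigr).
\]
\end{lmm}
\begin{proof}
Let $(\xi_{ij})$ be the adjacency matrix of $G=G(n,p)$. Jensen's inequality for $\Lambda$ on each cell gives
\[
n^2L_a(f^G)\le\frac12\sum_{i,j}\bigl(a_{ij}\xi_{ij}-\Lambda(a_{ij})\bigr)
\le n\|a\|_\infty+\sum_{i<j}\bigl(a_{ij}\xi_{ij}-\Lambda(a_{ij})\bigr).
\]
The terms of the last sum are independent, and the exponential of each has mean $1$. Now apply Markov's inequality to $\exp(n^2L_a(f^G))$.
\end{proof}

To prove \eqref{closed}, let $F:=\tau^{-1}(\WF)$, a closed subset of $\mm$, and take any real $t<\inf_FI_p=\inf_{\WF}I_p$. By Lemma \ref{dual}, the open sets $\{L_a>t\}$ cover $F$. Finitely many of them, given by test functions $a_1,\ldots,a_r$, therefore cover the compact set $F\cap\kk$. These test functions do not depend on $n$.

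If $f^G\in F$, then $f^{\pi G}\in F$ for every permutation $\pi$, and by Lemma \ref{sort}, $f^{\pi G}\in F\cap\kk$ for at least one. For each fixed $\pi$, the graph $\pi G(n,p)$ has the same law as $G(n,p)$. A union bound and Lemma \ref{half} now give
\[
\widetilde\pp_{n,p}(\WF)=\pp_{n,p}(F)\le n!\,\pp_{n,p}(F\cap\kk)
\le n!\sum_{l=1}^r\exp\bigl(-tn^2+n\|a_l\|_\infty\bigr).
\]
Since $\log n!=o(n^2)$, the left side of \eqref{closed} is at most $-t$. Letting $t$ increase to $\inf_{\WF}I_p$ completes the proof. \qed

\subsection{Proof of the lower bound in Theorem \ref{main}}
We use the change of measure from \cite{cv}. Take any $h$ in the open set $U:=\tau^{-1}(\WU)$. Let $\qq_n$ be the law of $f^G$ when the pairs $i<j$ are joined independently with probabilities $h_{ij}$, the cell averages of $h$. Put
\[
\alpha_n:=\qq_n(U),\qquad\beta_n:=\pp_{n,p}(U)=\widetilde\pp_{n,p}(\WU).
\]

We first show that $\alpha_n\to1$. The mean $q_n$ of $f^G$ under $\qq_n$ equals $h^{(n)}$ off the diagonal cells, which have total area $1/n$. So $d_\Box(q_n,h)\to0$ by \eqref{approx}. For sets of vertices $S$ and $T$,
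\[
n^2\ip{\one_{S\times T},f^G-q_n}=\sum_{i<j}c_{ij}(\xi_{ij}-h_{ij}),
\]
where the coefficients $c_{ij}\in\{0,1,2\}$ depend only on $S$ and $T$. There are $4^n$ pairs $(S,T)$, so Lemma \ref{basic}(i) and \eqref{hoeff} give, for every $\ep>0$,
\[
\qq_n\bigl(d_\Box(f^G,q_n)\ge\ep\bigr)\le2\cdot4^ne^{-\ep^2n^2}\to0.
\]
As $U$ contains a ball around $h$, it follows that $\alpha_n\to1$.

Next, consider the relative entropy $D_n:=\int\log(d\qq_n/d\pp_{n,p})\,d\qq_n$. By independence and Jensen's inequality for $I_p$ on each cell,
\[
D_n=\sum_{i<j}2I_p(h_{ij})\le\sum_{i,j}I_p(h_{ij})\le n^2I_p(h).
\]
Jensen's inequality for $x\log x$, applied on $U$ and on its complement, gives
\[
D_n\ge\alpha_n\log\frac{\alpha_n}{\beta_n}+(1-\alpha_n)\log\frac{1-\alpha_n}{1-\beta_n}
\ge-\alpha_n\log\beta_n-\log2.
\]
Hence, for large $n$,
\[
\frac1{n^2}\log\beta_n\ge-\frac{I_p(h)+n^{-2}\log2}{\alpha_n}.
\]
The right side tends to $-I_p(h)$. Since $h\in U$ was arbitrary, \eqref{open} follows. \qed

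\section{Compactness of the space of graph limits}
Applications of Theorem \ref{main}, such as the description of conditional distributions in \cite{cv}, also use the fact that $I_p$ attains its infimum on nonempty closed sets. This requires no further input.

\begin{cor}[Lov\'asz and Szegedy \cite{ls07}]
The space $(\mmm,\delta_\Box)$ is compact.
\end{cor}
\begin{proof}
By Lemma \ref{sort}, the set $\tau(\kk)$ is compact and contains $\tau f^G$ for every graph $G$. Since $I_p$ is finite, \eqref{open} shows that every nonempty open subset of $\mmm$ contains some $\tau f^G$. Thus $\tau(\kk)$ is both closed and dense, and so it equals~$\mmm$.
\end{proof}

Together with Lemma \ref{dual}, this shows that the level sets of $I_p$ in $\mmm$ are compact. In other words, the rate function in Theorem \ref{main} is good.

\end{document}
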